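\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\clS}{\mathcal S}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\nopagebreak}

\begin{document}

\title{The Bieberbach inequality in an annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loewner's method was created for the coefficient problem in the disk and was later carried over to the annulus. We prove a doubly connected counterpart of de Branges' theorem. For an arbitrary univalent function $f$ in the annulus $q<|z|<1$ we find the sharp bound for $(z\,d/dz)^nf$ in terms of $zf'$, for all orders~$n$. The extremal function is the Weierstrass $\wp$-function, the same for every~$n$. The result holds in every annulus at all points outside a collar around the core circle, and the module of this collar is an absolute constant. In annuli of module at most one it holds at all points. The inequality $|a_n|\le n$ is the limit case $q\to0$.
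\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Loewner~\cite{Loewner} introduced his differential equation in order to estimate the Taylor coefficients of univalent functions in the unit disk~$\D$. This programme was completed by de Branges~\cite{deBranges}, who proved the Bieberbach conjecture: the Koebe function is extremal for all the coefficients at once.

Komatu~\cite{Komatu} and Goluzin~\cite{Goluzin} extended the parametric method to the annulus, again with extremal problems in mind. The general form of that theory, which relates evolution families, vector fields and Loewner chains over expanding systems of annuli, is due to Contreras, D\'{\i}az-Madrigal and Gumenyuk~\cite{CDG1,CDG2}. The coefficient problem has not kept pace with it. For univalent functions in an annulus, sharp estimates of quantities of low order were found by the methods of extremal length and of variations; see \cite{Jenkins,DurenSchiffer,GaierHuckemann}. Estimates of all orders are known under additional hypotheses, such as reality of the coefficients; see Nehari and Schwarz~\cite{NehariSchwarz}. We are not aware of a published sharp estimate of all orders that is valid for all univalent functions in an annulus.

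In this paper we obtain such an estimate. An annulus is a flat cylinder with the coordinate $\log z$, so we consider the Taylor coefficients with respect to this coordinate.

\subsection{Preliminaries}
For $q\in(0,1)$ let $\A_q:=\{z:q<|z|<1\}$. The module of $\A_q$ equals $\frac1{2\pi}\log\frac1q$, and $\{|z|=\sqrt q\}$ is its core circle. For $f$ holomorphic in $\A_q$ we write
$$
f^{[n]}:=\Big(z\frac{d}{dz}\Big)^nf,\qquad\text{so that}\qquad f(ze^v)=\sum_{n\ge0}\frac{f^{[n]}(z)}{n!}\,v^n .
$$
Let $K(z):=z/(1-z)^2$ be the Koebe function and put
\begin{equation}\label{EQ_T}
T(z)=T_q(z):=\sum_{k\in\Z}K(q^{2k}z)=\sum_{m\ge1}\frac{m\,(z^m+q^{2m}z^{-m})}{1-q^{2m}},
\end{equation}
where the second series converges for $q^2<|z|<1$. Up to an additive constant, $T(e^u)$ is the Weierstrass function with periods $2\log(1/q)$ and $2\pi i$. Hence $T$ maps $\A_q$ conformally onto the Teichm\"uller ring
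$$
\C\setminus\big((-\infty,T(-1)]\cup[T(-q),T(q)]\big).
$$
It takes $(-1,-q)$ onto the gap between the two slits and $(q,1)$ onto $(T(q),+\infty)$.

As usual, $\clS$ is the class of univalent functions $F(\zeta)=\zeta+F_2\zeta^2+\dots$ in~$\D$, and $\Sigma$ is the class of univalent functions $g(z)=z+b_0+b_1z^{-1}+\dots$ in $\{|z|>1\}$. To a power series
$$
s(\zeta)=\sum_{j\ge0}s_j\zeta^j=\exp\sum_{j\ge1}\frac{t_j}{j}\zeta^j
$$
we attach the sums
$$
R_N:=\sum_{j=0}^{N-1}|s_j|^2,\qquad M_N:=\sum_{j=1}^{N-1}\frac{N-j}{j}\big(1-|t_j|^2\big).
$$
For $F\in\clS$ these symbols always refer to $s(\zeta):=\sqrt{F(\zeta)/\zeta}$. We will use three known results.

\begin{result}[Lebedev and Milin; see {\cite[Chapter 5]{Duren}}]\label{TH_LM}
For every power series $s$ as above and every $N\ge1$, we have $R_N\le N\exp(-M_N/N)$.
\end{result}

\begin{result}[de Branges \cite{deBranges}, Weinstein \cite{Weinstein}; see also {\cite[Lemma 1.7]{Zhang}}]\label{TH_dB}
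For each $F\in\clS$ there are measurable functions $w_m:[0,+\infty)\to[0,+\infty)$ such that for all $N\ge2$,
$$
M_N=\sum_{m=1}^{N-1}\int_0^{+\infty}w_m(t)\Lambda_{N,m}(t)\,dt .
$$
Here $\Lambda_{N,m}(t)\ge0$ is the $m$-th Fourier coefficient of $\theta\mapsto U_{N-1}(1-e^{-t}+e^{-t}\cos\theta)$, and $U_{N-1}$ is the Chebyshev polynomial of the second kind. Consequently, $M_N\ge0$ and $|F_N|\le R_N\le N$. The equality $|F_N|=N$ holds only for the rotations of~$K$.
\end{result}

\begin{result}[see {\cite[Section 6.1]{Pommerenke}}]\label{TH_chain}
For each $g\in\Sigma$ there are functions $g_t$, locally absolutely continuous in $t\ge0$, and probability measures $\mu_t$ such that $g_0=g$, $e^tg_t\in\Sigma$, and
\begin{equation}\label{EQ_LK}
\frac{\partial g_t(z)}{\partial t}=-zg_t'(z)\int\frac{z+e^{i\theta}}{z-e^{i\theta}}\,d\mu_t(\theta)\quad\text{for a.e. $t\ge0$.}
\end{equation}
\end{result}

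Theorem~\ref{TH_chain} is obtained by embedding $1/(g(1/\zeta)-w_0)\in\clS$, where $w_0$ is a value omitted by~$g$, into a classical Loewner chain. In the terminology of~\cite{CDG2}, the functions $g_t(1/\zeta)$ form a Loewner chain over the degenerate system of annuli.

\subsection{Main results}
The inequality we study is
\begin{equation}\label{EQ_main}
\big|f^{[n]}(z)\big|\le\frac{T^{[n]}(r)}{T^{[1]}(r)}\,\big|f^{[1]}(z)\big|,\qquad r:=|z|,
\end{equation}
where, by~\eqref{EQ_T},
\begin{equation}\label{EQ_Tn}
T^{[n]}(r)=\sum_{m\ge1}m^{n+1}r^m\,\frac{1+(-1)^n(q/r)^{2m}}{1-q^{2m}} .
\end{equation}
It turns into an equality for the functions
\begin{equation}\label{EQ_extr}
f(\zeta)=\alpha\,T(r\zeta/z)+\beta,\qquad\alpha\neq0 .
\end{equation}

\begin{theorem}\label{TH_main}
There exists an absolute constant $C_*>1$ with the following property. Let $q\in(0,1)$, let $f:\A_q\to\C$ be univalent, and let $C_*\sqrt q\le|z|<1$. Then \eqref{EQ_main} holds for all $n\ge2$. Equality for some $n\ge2$ occurs only for the functions~\eqref{EQ_extr}.
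\end{theorem}

For annuli of moderate module the constant $C_*$ can be replaced by~$1$.

\begin{theorem}\label{TH_thin}
Let $f:\A_q\to\C$ be univalent and let $\sqrt q\le|z|<1$. Suppose that $q\ge e^{-2\pi}$ or that $|z|\ge1/10$. Then \eqref{EQ_main} holds for all $n\ge2$. If $|z|>\sqrt q$, equality for some $n\ge2$ occurs only for the functions~\eqref{EQ_extr}.
\end{theorem}

Applied to $f(q/\zeta)$, these theorems give the sharp bounds on the inner side of the core circle, where the extremal function is $T(q/\zeta)$. Thus the problem is solved at every point of an annulus of module at most one. In an arbitrary annulus it is solved at every point outside the collar $\sqrt q/C_*<|z|<C_*\sqrt q$. We have not computed $C_*$, and we do not know whether \eqref{EQ_main} holds down to the core circle when $q<e^{-2\pi}$.

\begin{remark}
Inequality \eqref{EQ_main} cannot be continued across the core circle. The Taylor series of $T(re^v)$ and of $T(q/(re^v))$ have radii of convergence $\log(1/r)$ and $\log(r/q)$, respectively. If $r<\sqrt q$, the second radius is the smaller one, so $T(q/\zeta)$ violates~\eqref{EQ_main} for infinitely many~$n$.
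\end{remark}

\begin{remark}
Theorem~\ref{TH_main} contains the Bieberbach inequality. Apply it to $F\in\clS$ and let $q\to0$ to get
$$
\Big|\sum_m m^nF_mr^m\Big|\le\frac{|F'(r)|}{K'(r)}\sum_m m^{n+1}r^m .
$$
Put $r:=e^{-n/k}$, divide by $k^nr^k$, and let $n\to+\infty$. Only the terms with $m=k$ survive, and we obtain $|F_k|\le k$. This is not a new proof of de Branges' theorem, since Theorem~\ref{TH_dB} is used below.
\end{remark}

Theorem~\ref{TH_thin} is proved in Section~\ref{S_thin}. We cut the annulus along a radius and show that the Riemann map of the resulting domain has non-negative Taylor coefficients. The use of such positivity imitates the classical deduction of the bound $|F^{(n)}(z)|\le K^{(n)}(|z|)$ from the Bieberbach conjecture.

A different argument is needed near the core of a thick annulus. There we split $f$, by conformal sewing, into a function of class $\clS$, which carries the outer boundary, and a function of class $\Sigma$, which carries the inner one. A deformation of one boundary component can increase the contribution of the other. We have to show, uniformly in~$n$, that this gain is always smaller than the loss. The required stability estimates are obtained in Section~\ref{S_stab}, the splitting is studied in Section~\ref{S_fact}, and Theorem~\ref{TH_main} is proved in Section~\ref{S_proof}.

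\section{From the annulus to a rectangle}\label{S_thin}

In this section we prove Theorem~\ref{TH_thin}. By rotation we may assume that $z=r$. Put $\ell:=\log(1/q)$ and $a:=\log(1/r)$, so that $0<a\le\ell/2$. The function $v\mapsto re^v$ maps the rectangle
$$
\Pi:=\{v:\ a-\ell<\Re v<a,\ |\Im v|<\pi\}
$$
conformally onto $\A_q\setminus(-1,-q)$. Let $x(v)=\sum_{j\ge1}x_jv^j$, with $x_1>0$, be the conformal map of $\Pi$ onto~$\D$.

\begin{lemma}\label{LM_rect}
If $\ell\le2\pi$ or $a\le\log10$, then $x_j\ge0$ for all~$j$. If in addition $a<\ell/2$, then $x_2>0$.
\end{lemma}

\begin{proof}
Reflections in the sides of $\Pi$ extend $x$ to an elliptic function with periods $2\ell$ and $4\pi i$. Modulo the periods, it has two poles, both simple, at $2a$ and at $2\pi i$. Since $x(v)=1/x(2a-v)$, the residue at $2a$ is $-1/x_1$. Therefore
\begin{equation}\label{EQ_xprime}
x_1x'(v)=\wp(2a-v)-\wp(2\pi i-v),
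\end{equation}
where $\wp$ has periods $2\ell$ and $4\pi i$. Put $e_1:=\wp(\ell)$, $e_2:=\wp(\ell+2\pi i)$ and $e_3:=\wp(2\pi i)$. Then $e_1>e_2>e_3$ and $e_1+e_2+e_3=0$. We claim that
\begin{equation}\label{EQ_cond}
P:=\wp(2a)\ge-e_3=|e_3| .
\end{equation}

If $\ell\le2\pi$, then $(e_2-e_3)/(e_1-e_3)\le1/2$, because this ratio increases with $\ell$ and equals $1/2$ for the square lattice. This means that $e_2\le0$, and so $P\ge e_1\ge-e_3$.

If $\ell\ge2\pi$ and $a\le\log10$, we use the expansion
$$
\wp(u)=\frac1{48}-\frac \varsigma8+\frac1{16}\sum_{m\in\Z}\sinh^{-2}\frac{u+2m\ell}{4},\qquad \varsigma:=\sum_{m\ge1}\sinh^{-2}\frac{m\ell}2<0.008 .
$$
As $\sinh^2(a/2)\le2.025$, it gives
$$
P+e_3\ge\frac1{24}-\frac1{16}-\frac{3\varsigma}{8}+\frac1{16\cdot2.025}>0 .
$$
This proves~\eqref{EQ_cond}.

The functions $Y(v):=\wp(2a-v)-P$ and $Z(v):=\wp(2\pi i-v)-e_3$ vanish at~$0$. We have $Z'(0)=0$ and $Y'(0)\ge0$, with $Y'(0)>0$ if $a<\ell/2$. From the equation $\wp''=6\wp^2-g_2/2$ we get
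$$
Y''=6Y^2+12PY+\Big(6P^2-\frac{g_2}2\Big),\qquad Z''=6Z^2+12e_3Z+\Big(6e_3^2-\frac{g_2}2\Big).
$$
Note that $6e_3^2-g_2/2=2(e_1-e_3)(e_2-e_3)>0$. By~\eqref{EQ_cond} and induction, each Taylor coefficient of $Y$ is not less than the modulus of the corresponding coefficient of~$Z$. The lemma now follows from~\eqref{EQ_xprime}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TH_thin}]
Write $f(re^v)=f(r)+\lambda F(x(v))$ with $F\in\clS$ and $\lambda\neq0$. Let $p_k$ be the coefficient of $v^n$ in $x(v)^k$. By Lemma~\ref{LM_rect}, $p_k\ge0$. Hence by Theorem~\ref{TH_dB},
$$
\frac{|f^{[n]}(r)|}{n!\,|f^{[1]}(r)|}=\frac1{x_1}\Big|\sum_{k=1}^np_kF_k\Big|\le\frac1{x_1}\sum_{k=1}^nkp_k .
$$
The function $T(re^v)$ maps $\Pi$ onto $\C\setminus(-\infty,T(q)]$ and has positive derivative at~$0$. So $F=K$ when $f=T$, and \eqref{EQ_main} follows.

If $r>\sqrt q$, then $p_n=x_1^n$ and $p_{n-1}=(n-1)x_1^{n-2}x_2$ are positive. Equality then forces $F$ to be a rotation of $K$ whose coefficients $F_{n-1}$ and $F_n$ have the same argument. Thus $F=K$.
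\end{proof}

\section{Stability of extremal functions in the simply connected case}\label{S_stab}

From now on, $c$ and $C$ denote positive absolute constants, which may change from line to line. The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ also refer to absolute constants.

The first lemma says that near $z+1/z$ the real parts of the coefficients deviate much less than the imaginary parts. Sharp inequalities of this kind for coefficients of low order can be found in~\cite{LeungSchober}. A rough bound is enough for us.

\begin{lemma}\label{LM_Sigma}
For $g\in\Sigma$ put $d(g):=1-\Re b_1$, $\eta_1:=b_1-1$, and $\eta_m:=b_m$ for $m\ge2$. Then:
\begin{itemize}
\item[(i)] $\sum_{m\ge1}m|\eta_m|^2\le2d(g)$, with equality if the set omitted by $g$ has zero area;
\item[(ii)] $|\Re\eta_m|\le C^md(g)$ for all $m\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) is the area theorem. To prove (ii), write $d:=d(g)$, take the chain of Theorem~\ref{TH_chain}, and put
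$$
g_t(z)=e^{-t}(z+1/z)+b_0(t)+\sum_{m\ge1}\eta_m(t)z^{-m}.
$$
Comparing the coefficients in~\eqref{EQ_LK}, we find
\begin{equation}\label{EQ_eta}
\dot\eta_m=m\eta_m+\int\Big(2\sum_{j=1}^{m-1}je^{i(m-j)\theta}\eta_j-4ie^{-t}e^{im\theta}\sin\theta\Big)d\mu_t(\theta).
\end{equation}
Let $\nu(t)^2:=\int\sin^2\theta\,d\mu_t$. Since $\eta_m(t)\to0$ as $t\to+\infty$, the case $m=1$ gives
$$
-e^{-t}\Re\eta_1(t)=4\int_t^{+\infty}e^{-2u}\nu(u)^2\,du\le d,
$$
with equality for $t=0$. Statement (i), applied to $e^tg_t$, now shows that $|\eta_j(t)|\le\sqrt{2d}$.

Let $m\ge2$, and suppose that $|\Re\eta_j|\le C_jd(g)$ holds on all of $\Sigma$ for each $j<m$; clearly one can take $C_1=1$. Applying this to $e^tg_t$ we get $|\Re\eta_j(t)|\le C_je^td$. Integrate the real part of~\eqref{EQ_eta} with the factor $e^{-mt}$ and use $|\sin k\theta|\le k|\sin\theta|$. This yields
$$
|\Re\eta_m(0)|\le\int_0^{+\infty}\!e^{-mt}\Big(2\sum_{j<m}j\big(C_je^td+(m-j)\nu\sqrt{2d}\,\big)+4me^{-t}\nu^2\Big)dt .
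$$
By the Cauchy\,--\,Schwarz inequality, $\int_0^{+\infty}e^{-mt}\nu\,dt\le\sqrt{d/8}$. So we can take $C_m:=2\sum_{j<m}C_j+m^3$, and these numbers grow at most exponentially.
\end{proof}

\begin{corollary}\label{C_area}
For $F\in\clS$ put $D(F):=2-\Re F_2$. Then
$$
\|1/F-1/K\|_{L^2(\T)}\lesssim\sqrt{D(F)}\qquad\text{and}\qquad|t_j-1|\lesssim j2^j\sqrt{D(F)},
$$
where $\T:=\partial\D$.
\end{corollary}

\begin{proof}
The function $g(z):=z/s(-z^{-2})$ belongs to $\Sigma$, and $d(g)=D(F)/2$. By Lemma~\ref{LM_Sigma}(i), $\|1/s-(1-\zeta)\|_{H^2}^2\le D(F)$. Since $|1/s|\le2$ and $\zeta/F=s^{-2}$, the first estimate follows. It follows also that $(1-\zeta)s=1+O(\sqrt{D(F)})$ for $|\zeta|\le1/2$. In this disk $\log\big((1-\zeta)s\big)=\sum_j(t_j-1)\zeta^j/j$ is uniformly bounded, so it is $O(\sqrt{D(F)})$ as well. Cauchy's estimates complete the proof.
\end{proof}

The next proposition is a stability estimate for de Branges' theorem that is uniform in the index. For a fixed index, results of this type were obtained by Aharonov and Bshouty~\cite{AB}. Closely related uniform estimates are used in the work of Zhang~\cite{Zhang} on the Zalcman conjecture. In particular, identity~\eqref{EQ_CS}, a version of~\eqref{EQ_M2}, and the idea of applying Theorem~\ref{TH_LM} to perturbed series all appear there.

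\begin{proposition}\label{PR_stab}
Let $F\in\clS$, $|\omega|=1$, and $\delta_k:=k-\Re(\bar\omega F_k)$. Then for every $N\ge2$,
$$
D(F)\lesssim N(\delta_{N-1}+\delta_N)\qquad\text{and}\qquad\max_{|\zeta|\le1/3}|F(\zeta)-K(\zeta)|^2\lesssim\frac{\delta_{N-1}+\delta_N}{N}.
$$
\end{proposition}

\begin{proof}
Put $\delta:=(\delta_{N-1}+\delta_N)/N$. Both left-hand sides are bounded on $\clS$, so we may assume that $\delta\le1/4$. Since $F_k=\sum_{j<k}s_js_{k-1-j}$, we have
\begin{equation}\label{EQ_CS}
\delta_k=(k-R_k)+\frac12\sum_{j=0}^{k-1}|s_j-\omega\bar s_{k-1-j}|^2,
\end{equation}
and $k-R_k\ge0$. Using this for $k=N-1$ and $k=N$, we obtain
\begin{equation}\label{EQ_diff}
\sum_{j=1}^{N-1}|s_j-s_{j-1}|^2\le4N\delta .
\end{equation}

\Step{1}{$D(F)\lesssim N^2\delta$.}
Let $k$ be the even one of the numbers $N-1$ and $N$. The polynomial $U_{k-1}$ is a combination of the Legendre polynomials $P_l$ with non-negative coefficients; see \cite[Section 7.1]{AAR}. The coefficient of $P_1=U_1/2$ is
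$$
\frac32\int_0^\pi\cos\varphi\,\sin k\varphi\,d\varphi=\frac{3k}{k^2-1}.
$$
By the addition theorem for Legendre polynomials, each $P_l(1-e^{-t}+e^{-t}\cos\theta)$ has non-negative Fourier coefficients. Hence Theorem~\ref{TH_dB} gives
\begin{equation}\label{EQ_M2}
M_k\ge\frac3{2k}M_2 .
\end{equation}
By Theorem~\ref{TH_LM} and~\eqref{EQ_CS}, $M_k\le k\log(k/R_k)\le2N\delta$. Finally, $D(F)=M_2+|s_1-s_0|^2$, and the claim follows from~\eqref{EQ_diff} and~\eqref{EQ_M2}. In particular, $F=K$ if $\delta=0$, so from now on we assume that $\delta>0$.

\Step{2}{If $j\le N/2$ and $j\delta\le c_1$, where $c_1$ is a small absolute constant, then $|t_j-1|\lesssim j\sqrt\delta$.}
Let $|\xi|=\sqrt\delta$, and let $\tilde R_N$ be the sum $R_N$ formed for the series $s(\zeta)\exp(\xi\zeta^j)$. In this series $t_j$ is replaced by $t_j+j\xi$. By Theorem~\ref{TH_LM} and the inequality $M_N\ge0$,
\begin{equation}\label{EQ_upper}
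\log(\tilde R_N/N)\le2(1-j/N)\Re(\xi\bar t_j)+j\delta .
\end{equation}
On the other hand, $\exp(\xi\zeta^j)=1+\xi\zeta^j+O(\delta)$ in $H^\infty$, and $R_N\le N$. Therefore,
$$
\tilde R_N=R_N+2\Re\Big(\xi\sum_{i=j}^{N-1}s_{i-j}\bar s_i\Big)+O(N\delta).
$$
By~\eqref{EQ_diff}, the inner sum equals $R_{N-j}+O(jN\sqrt\delta)$. By~\eqref{EQ_CS},
$$
R_N-R_{N-j}\le\big(\sqrt{R_j}+\sqrt{2N\delta}\,\big)^2\le j+O(N\sqrt\delta).
$$
Since $R_N=N+O(N\delta)$ and $R_{N-j}\le N-j$, we get $R_{N-j}=N-j+O(N\sqrt\delta)$. Altogether,
$$
\tilde R_N/N=1+2(1-j/N)\Re\xi+O(j\delta).
$$
We take logarithms and compare with~\eqref{EQ_upper} to find that $\Re\big(\xi(1-\bar t_j)\big)\le Cj\delta$. The argument of $\xi$ is arbitrary, so the claim follows.

\Step{3}{End of the proof.}
If $j>N/2$, then $D(F)\lesssim j^2\delta$ by Step~1. If $j\delta>c_1$, then $D(F)\le4\lesssim j\delta$. In both cases Corollary~\ref{C_area} gives $|t_j-1|\lesssim j^22^j\sqrt\delta$. By Step~2 this bound holds for all the remaining~$j$ too. Hence $\log(F/K)=2\sum_j(t_j-1)\zeta^j/j=O(\sqrt\delta)$ for $|\zeta|\le1/3$.
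\end{proof}

\section{From a thick annulus to the disk}\label{S_fact}

In this section and in the next one we fix $n\ge2$ and assume that
\begin{equation}\label{EQ_thick}
r\le1/10,\qquad q\le\varepsilon r^2,
\end{equation}
where $\varepsilon$ is a sufficiently small absolute constant. None of the implied constants depends on $n$, $q$, $r$ or~$\varepsilon$. We write $c_j(f):=f^{[j]}(r)/j!$.

Put $T_*:=-T/(4T(-1))$. By~\eqref{EQ_T},
\begin{equation}\label{EQ_Tstar}
T_*(z)=K(z)\big(1+O(q^2/|z|^2)\big)\qquad\text{for $q\le|z|\le1$.}
\end{equation}
The function $\psi:=K^{-1}\circ T_*$ maps $\A_q$ conformally onto $\D\setminus I$, where $I$ is a real segment with the endpoints $\pm2q+O(q^2)$. The number $\rho:=\psi(r)=r(1+O(q^2/r^2))$ does not exceed $0.11$. Let
$$
B(\zeta):=\frac{\zeta-\rho}{1-\rho\zeta},\qquad\chi:=B\circ\psi,\qquad x(v):=\chi(re^v)=\sum_{j\ge1}x_jv^j .
$$
Denote by $p_k$ the coefficient of $v^n$ in $x(v)^k$, and put
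$$
\hat p_k:=\min\{p_k,p_{k+1}\},\qquad S_n:=\sum_{k\ge1}kp_k,\qquad S_1:=x_1,\qquad W:=\sum_{k\ge1}3^{-k}p_k .
$$

\begin{lemma}\label{LM_weights}
We have $S_1\asymp r$ and $p_k\ge0$ for all $k$. Moreover:
\begin{itemize}
\item[(i)] $\sum_kk^jp_k\lesssim r^{-1}\sum_kk^j\hat p_k$ for $j=\pm1$;
\item[(ii)] $W\ge\frac1{2\,n!}\sum_{m\ge1}(c_0r)^mm^n$ with an absolute constant $c_0>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By reflection, $\chi$ extends meromorphically to $\C\setminus\{0\}$, with $\chi(1/z)=1/\chi(z)$ and $\chi(q^2/z)=\chi(z)$. Hence $\chi(q^4z)=\chi(z)$. In the ring $1\le|z|\le q^{-4}$ the only poles of $\chi$ are simple poles at $1/r$ and $r/q^2$. The residues of $\chi(z)\,dz/z$ at these points add up to zero; denote them by $-A$ and $A$. The residue theorem for $\chi(z)z^{-m-1}$ in this ring shows that for $q\le|z|\le1$,
$$
\chi(z)=\mathrm{const}+A\sum_{m\ge1}\frac{r^m-(q^2/r)^m}{1-q^{4m}}\,(z^m+q^{2m}z^{-m}).
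$$
From $\chi(1)-\chi(r)=1$ we get $A\asymp1/r$. Consequently, for all $j\ge1$,
$$
x_j\asymp\frac1{r\,j!}\sum_{m\ge1}r^{2m}m^j\asymp y_j,\qquad\text{where}\quad\sum_{j\ge1}y_jv^j=y(v):=\frac{r(e^v-1)}{1-r^2e^v}.
$$
In particular, $x_1\asymp r$ and $p_k\ge0$.

The function $y$ satisfies $(1-r^2)y'=(r+y)(1+ry)$. It follows that the power series $x'$ and $r+x+rx^2$ are comparable coefficientwise. Let $p'_k$ be the coefficient of $v^{n-1}$ in $x^k$, so that $p'_0=0$. Differentiating $x^k$ we obtain
$$
np_k\asymp k\,(rp'_{k-1}+p'_k+rp'_{k+1}).
$$
Thus $n\hat p_k\gtrsim rkp'_k$, while $n\sum_kk^jp_k\lesssim\sum_kk^{j+1}p'_k$. This proves~(i).

The series $x/3$ dominates $b(e^v-1)$ coefficientwise, where $b:=2c_0r\le1$ and $c_0$ is small enough. Hence $W$ is not less than the coefficient of $v^n$ in
$$
\sum_{k\ge0}b^k(e^v-1)^k=\sum_{m\ge0}\frac{b^me^{mv}}{(1+b)^{m+1}},
$$
and (ii) follows.
\end{proof}

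Let $f:\A_q\to\C$ be univalent. The complement of $f(\A_q)$ in the Riemann sphere $\overline\C$ has two components, $\mathcal E_q$ and $\mathcal E_1$, which correspond to the circles $|z|=q$ and $|z|=1$. We call $f$ {\it direct} if $\infty\in\mathcal E_1$. If $f$ is not direct, then $f(q/z)$ is.

\begin{lemma}\label{LM_fact}
Let $f$ be direct. After replacing $f$ by $\alpha f+\beta$ with suitable constants $\alpha\ne0$ and $\beta$, we have $f=G\circ\Phi\circ\psi$. Here $\Phi\in\clS$, and $G$ is univalent in $\C\setminus\Phi(I)$, with
$$
G(w)=w+\gamma(w),\qquad\gamma(w)=\sum_{j\ge1}\beta_jw^{-j}\quad\text{near $\infty$.}
$$
\end{lemma}

\begin{proof}
Glue $\D$ to $\overline\C\setminus\mathcal E_q$ by means of the map $f\circ\psi^{-1}$, which is defined on $\D\setminus I$. The resulting Riemann surface consists of two closed Jordan domains joined along the circle $|\zeta|=1/2$. So it is conformally equivalent to~$\overline\C$. Choose the uniformizing map so that it sends the point $\infty\in\mathcal E_1$ to $\infty$ and has the expansion $\zeta+O(\zeta^2)$ at $0\in\D$. Its restrictions to the two pieces are $\Phi$ and $G^{-1}$. An affine change of $f$ normalizes $G$ at infinity.
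\end{proof}

In the rest of this section $f$ is direct and is normalized as in Lemma~\ref{LM_fact}. Define $F\in\clS$ and the numbers $\lambda$, $\lambda_*$ by
\begin{equation}\label{EQ_F}
\Phi=\lambda\big(F\circ B-F(-\rho)\big),\qquad K=\lambda_*\big(K\circ B-K(-\rho)\big),
\end{equation}
and put $\sigma:=\max_{|\zeta|\le1/3}|F(\zeta)-K(\zeta)|$. Then $1/\lambda=(1-\rho^2)F'(-\rho)$, so that $|\lambda|\asymp1$ and $\lambda=\lambda_*+O(\sigma)$. As $B$ maps the disk $|\zeta|\le1/5$ into the disk $|\zeta|\le1/3$, we have
\begin{equation}\label{EQ_PhiK}
\Phi(\zeta)-K(\zeta)=O(\sigma|\zeta|^2)\qquad\text{for $|\zeta|\le1/5$.}
\end{equation}
On the unit circle, $|1/F|\le4$, while $|F(-\rho)|<0.14$. Therefore \eqref{EQ_F} and Corollary~\ref{C_area} imply that
\begin{equation}\label{EQ_L2}
\|1/\Phi-1/K\|_{L^2(\T)}\lesssim\sqrt{D(F)}+\sigma .
\end{equation}

Let $\kappa\asymp q$ be the capacity of the arc $\Phi(I)$. Take $h\in\Sigma$ such that $\kappa h$ maps $\{|z|>1\}$ onto $\C\setminus\Phi(I)$, and define $g\in\Sigma$ by $\kappa g=G\circ(\kappa h)$. The distance from $f$ to $T_*$ will be measured by the bounded quantity
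$$
d:=d(g)+\sigma^2 .
$$

\begin{lemma}\label{LM_beta}
We have $\Re\beta_1=-\kappa^2d(g)+O(q^4\sigma^2)$. Moreover, for all $j\ge1$,
$$
|\beta_j|\le(Cq)^{j+1}\sqrt d,\qquad|\Re\beta_j|\le(Cq)^{j+1}d .
$$
\end{lemma}

\begin{proof}
Denote the Laurent coefficients of $g$ and $h$ by $g_m$ and $h_m$. The number $\kappa h_0$ is the mean value of $\kappa h$ over $\T$. Hence $|h_0|\lesssim1$ and, by~\eqref{EQ_PhiK}, $|\Im h_0|\lesssim q\sigma$.

The arc $\Phi(I)$ has zero area. By Lemma~\ref{LM_Sigma}(i), $2\pi d(h)$ is the Dirichlet integral of the bounded harmonic function $\Im(h-z-1/z)$ in $\{|z|>1\}$. The boundary values of this function are those of $\Im h$. Let $\varphi$ be a cut-off function equal to $1$ for $|\zeta|\le3q$ and to $0$ for $|\zeta|\ge4q$, with $|\nabla\varphi|\lesssim1/q$. The function $u$ defined by $u(\Phi(\zeta)):=\varphi(\zeta)\Im\Phi(\Re\zeta)$, and extended by zero, coincides with $\Im w$ on $\Phi(I)$. By~\eqref{EQ_PhiK}, its Dirichlet integral is $O(q^4\sigma^2)$. The Dirichlet principle now gives
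\begin{equation}\label{EQ_dh}
d(h)\lesssim q^2\sigma^2 .
\end{equation}

By construction,
$$
\gamma(\kappa h(z))=\kappa\sum_{m\ge1}(g_m-h_m)z^{-m}.
$$
So $\beta_1=\kappa^2(g_1-h_1)$, and the first assertion follows from~\eqref{EQ_dh}. Further, by Lemma~\ref{LM_Sigma}, $|g_m-h_m|\lesssim\sqrt d$ and $|\Re(g_m-h_m)|\le C^md$.

Let $\iota$ be the inverse of $z\mapsto z+\Re h_0+1/z$ near $\infty$; its Laurent coefficients are real. Since $h(z)=z+\Re h_0+1/z+O(\sigma)$ for $|z|\ge2$, we have $h^{-1}(w)=\iota(w)+O(\sigma)$ on the circle $|w|=R$, where $R$ is a large absolute constant. Both $h^{-1}$ and $\iota$ exceed $R/2$ in modulus on this circle. Hence
$$
\frac{\gamma(\kappa w)}\kappa=\sum_{m\ge1}(g_m-h_m)\,\iota(w)^{-m}+O(\sigma\sqrt d),\qquad|w|=R .
$$
The coefficient of $w^{-j}$ in $\iota^{-m}$ is real and is at most $R^j(2/R)^m$ in modulus. As $\sigma\sqrt d\le d$, the remaining assertions follow if $R$ is large enough.
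\end{proof}

\begin{lemma}\label{LM_dec}
Near the circle $|z|=r$ we have $f=\Phi\circ\psi+V+Z\circ\psi$, where $V$ and $Z$ have the following properties.
\begin{itemize}
\item[(i)] $V(z)=\sum_{m\in\Z}V_mz^m$, where for $m\ge1$,
$$
|V_{\pm m}|\le(Cq)^{m+1}\sqrt d,\qquad|\Re V_{\pm m}|\le(Cq)^{m+1}d,
$$
and $\Re V_{\pm1}=\Re\beta_1+O(q^3d)$.
\item[(ii)] $Z\in H^2(\D)$, with $\|Z\|_{H^2}\lesssim q^2\sqrt d\,\big(\sqrt{D(F)}+\sigma\big)$ and $|Z'(\rho)|\lesssim q^2\sqrt d\,\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall that $|\Phi(\zeta)|$ and $|K(\zeta)|$ are at least $|\zeta|/4$. So for $Cq<|\zeta|<1$,
$$
\gamma\circ\Phi-\gamma\circ K=\sum_{j\ge1}\beta_j(\Phi^{-j}-K^{-j})=:Z_-+Z,
$$
where $Z_-$ contains the negative powers of the Laurent series and $Z$ the remaining ones. Both bounds in (ii) follow from Lemma~\ref{LM_beta}. For the first we use~\eqref{EQ_L2}, and for the second we use~\eqref{EQ_PhiK} on the circle $|\zeta|=1/5$.

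Since $\Phi^{-j}-K^{-j}=O(\zeta^{1-j})$ at the origin, only the terms with $j>m$ contribute to the coefficient of $\zeta^{-m}$. By~\eqref{EQ_PhiK} and Lemma~\ref{LM_beta}, this coefficient is at most $(Cq)^{m+2}d$ in modulus.

Put $V:=\gamma\circ T_*+Z_-\circ\psi$. We have $T_*(1/z)=T_*(z)$ and $\psi(1/z)=1/\psi(z)$. By~\eqref{EQ_Tstar}, on a ring $C_1q\le|z|\le1/(C_1q)$ with a large absolute constant $C_1$,
$$
|1/T_*(z)|\lesssim\max\{|z|,1/|z|\},\qquad|\psi(z)|\gtrsim\min\{1,|z|\}.
$$
So $V$ is holomorphic on this ring. By Cauchy's estimates on its boundary circles, the coefficients of $z^{\pm m}$ in $Z_-\circ\psi$ are at most $(Cq)^{m+2}d$ in modulus. The coefficients of $z^{\pm m}$ in $T_*^{-j}$ are real and are at most $C^j\min\{1,(C_1q)^{m-j}\}$ in modulus. For $j=m=1$ they equal $1+O(q^2)$, because $1/T_*=z+1/z-2+O(q^2)$ on~$\T$. Now (i) follows from Lemma~\ref{LM_beta}.
\end{proof}

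\section{Annuli of arbitrary module}\label{S_proof}

In this section we combine the results of Sections~\ref{S_thin}\,--\,\ref{S_fact}. We need some more notation. For $j\ge1$ let
$$
\Theta_j:=\sum_{m\ge2}m^{j+1}r^{m-1},\qquad\tau_j:=T_*^{[j]}(r),\qquad\vartheta:=\frac{\Theta_n}{1+\Theta_n}.
$$
Under assumption~\eqref{EQ_thick}, formula~\eqref{EQ_Tn} gives
\begin{equation}\label{EQ_tau}
\tau_j=r(1+\Theta_j)\big(1+O(q^2/r^2)\big).
\end{equation}
Moreover, since $\Theta_1=K'(r)-1$ and $n\ge2$,
\begin{equation}\label{EQ_Theta}
\Theta_1\le0.51,\qquad\Theta_n\ge2\Theta_1\ge8r,\qquad\vartheta\ge4r .
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{TH_main}]
By rotation we may assume that $z=r$. We take $C_*:=\varepsilon^{-1/2}$. If $r\ge1/10$, then Theorem~\ref{TH_thin} applies. So we assume~\eqref{EQ_thick} and divide the proof into several steps. In Steps 1\,--\,5 the function $f$ is direct, and we use the notation of Section~\ref{S_fact}.

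\Step{1}{Separation of the two boundary components.}
For $j=1$ and $j=n$ put $E_j:=\big(c_j(V)+c_j(Z\circ\psi)\big)/\lambda$. By~\eqref{EQ_F} and Lemma~\ref{LM_dec},
$$
\frac{c_n(f)}\lambda=\sum_kp_kF_k+E_n,\qquad\frac{c_1(f)}\lambda=S_1+E_1,\qquad c_j(T_*)=\lambda_*S_j .
$$Choose $\omega\in\T$ so that $\bar\omega c_n(f)/\lambda\ge0$, and put
$$
\delta_k:=k-\Re(\bar\omega F_k),\qquad\delta:=\frac1{S_n}\sum_kp_k\delta_k .
$$
These numbers are non-negative by Theorem~\ref{TH_dB}. We have
\begin{equation}\label{EQ_goal}
\frac{|c_n(f)|}{|\lambda|S_n}-\frac{|c_1(f)|}{|\lambda|S_1}\le-\delta+\frac{\Re(\bar\omega E_n)}{S_n}-\frac{\Re E_1}{S_1}.
\end{equation}
Since $S_n/S_1=c_n(T)/c_1(T)$, inequality~\eqref{EQ_main} says that the left-hand side of~\eqref{EQ_goal} is non-positive.

\Step{2}{The following estimates hold:
\begin{equation}\label{EQ_three}
\sigma\lesssim\sqrt{\delta/r},\qquad\sqrt{D(F)}\sum_kp_k\lesssim S_n\sqrt{\delta/r},\qquad|\omega-1|\,W\lesssim S_n\sqrt{\delta/r}.
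\end{equation}}
Note that $\sum_k\hat p_k(\delta_k+\delta_{k+1})\le2\delta S_n$. Apply Proposition~\ref{PR_stab} with $N=k+1$, multiply by $\hat p_k$, and sum over~$k$. By Lemma~\ref{LM_weights}(i) we get
$$
\sigma^2S_n\lesssim\delta S_n/r,\qquad D(F)\sum_kp_k/k\lesssim\delta S_n/r .
$$
These give the first two estimates, because $(\sum_kp_k)^2\le S_n\sum_kp_k/k$. Further, $|F_k|\le k$ implies that $|\omega-F_k/k|^2\le2\delta_k/k$, while $|F_k-k|\le3^k\sigma$ by Cauchy's estimates. Hence
$$
|\omega-1|\,W\le\sum_kp_k\big(\sqrt{2\delta_k/k}+\sigma\big)\le S_n\big(\sqrt{2\delta}+\sigma\big),
$$
which gives the third estimate.

\Step{3}{Put $J:=\Re\big(c_n(V)/c_n(T_*)-c_1(V)/c_1(T_*)\big)$. Then
\begin{equation}\label{EQ_step3}
\frac{\Re(\bar\omega E_n)}{S_n}-\frac{\Re E_1}{S_1}\le J+C\varepsilon\Big(\frac{q^2d}r+\delta\Big).
\end{equation}}
If $\varepsilon$ is small, then $Cq/r\le c_0r$. So by Lemmas~\ref{LM_dec}(i) and~\ref{LM_weights},
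$$
|c_n(V)|\lesssim\frac{\sqrt d}{n!}\sum_{m\ge1}(Cq)^{m+1}r^{-m}m^n\lesssim\frac{q^2}{r^2}\sqrt d\;W,\qquad|c_1(V)|\lesssim\frac{q^2}{r^2}\sqrt d\;S_1 .
$$
The Taylor coefficients of $Z\circ B^{-1}$ are $O(\|Z\|_{H^2})$, and $Z\circ\psi=Z\circ B^{-1}\circ\chi$. Thus by Lemma~\ref{LM_dec}(ii) and~\eqref{EQ_three},
$$
|c_n(Z\circ\psi)|\lesssim\|Z\|_{H^2}\sum_kp_k\lesssim q^2S_n\sqrt{d\delta/r},\qquad|c_1(Z\circ\psi)|\lesssim q^2S_1\sqrt{d\delta/r}.
$$
Finally, $|1/\lambda-1/\lambda_*|\lesssim\sigma$, $|\bar\omega/\lambda-1/\lambda_*|\lesssim|\omega-1|+\sigma$, and $W\le S_n$. Using~\eqref{EQ_three} once more, we see that the left-hand side of~\eqref{EQ_step3} differs from $J$ by
$$
O\Big(\frac{q^2}{r^2}\sqrt{\frac{d\delta}r}\,\Big)=O\Big(\frac q{r^2}\sqrt{\frac{q^2d}r\cdot\delta}\,\Big).
$$
Since $q/r^2\le\varepsilon$, this proves~\eqref{EQ_step3}.

\Step{4}{Put $L:=q^2\vartheta/r^2$. Then $J\le-cL\,d(g)+C\varepsilon Ld$.}
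Note that $L\ge4q^2/r$ by~\eqref{EQ_Theta}. We have
$$
J=\sum_{m\ne0}(\Re V_m)\,r^m\Big(\frac{m^n}{\tau_n}-\frac m{\tau_1}\Big).
$$
For $m\ge2$ we have $(Cq)^{m+1}r^{-m}\lesssim\varepsilon q^2r^{m-2}$. By Lemma~\ref{LM_dec}(i) and~\eqref{EQ_tau}, the terms with $|m|\ge2$ therefore contribute
$$
O\Big(d\,\varepsilon q^2\sum_{m\ge2}r^{m-2}\Big(\frac{m^n}{r(1+\Theta_n)}+\frac mr\Big)\Big)=O\Big(d\,\varepsilon\Big(\frac{q^2\vartheta}{r^2}+\frac{q^2}r\Big)\Big)=O(\varepsilon Ld).
$$
The terms with $m=\pm1$ contribute $Q\Re\beta_1+O(q^3d/r^2)$, where
$$
Q:=\frac{r+(-1)^nr^{-1}}{\tau_n}+\frac{r^{-1}-r}{\tau_1}\ge\Big(\frac1r-r\Big)\Big(\frac1{\tau_1}-\frac1{\tau_n}\Big).
$$
By~\eqref{EQ_tau} and~\eqref{EQ_Theta},
$$
\frac r{\tau_1}-\frac r{\tau_n}=\frac{\Theta_n-\Theta_1}{(1+\Theta_1)(1+\Theta_n)}+O(\varepsilon^2r^2)\ge\frac\vartheta5 .
$$
So $\vartheta/r^2\lesssim Q\lesssim1/r^2$. By Lemma~\ref{LM_beta}, $Q\Re\beta_1\le-cL\,d(g)+Cq^4\sigma^2/r^2$. Both $q^3d/r^2$ and $q^4\sigma^2/r^2$ are $O(\varepsilon Ld)$, and the claim follows.

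\Step{5}{The theorem holds for direct functions.}
By~\eqref{EQ_three} and~\eqref{EQ_thick}, $L\sigma^2\lesssim q^2\delta/r^3\le\delta$. Hence $q^2d/r\le Ld\lesssim L\,d(g)+\delta$. By Steps 3 and~4, if $\varepsilon$ is small enough, the right-hand side of~\eqref{EQ_goal} does not exceed
$$
-\delta-cL\,d(g)+C\varepsilon\big(L\,d(g)+\delta\big)\le-\tfrac12\big(\delta+cL\,d(g)\big).
$$
This proves~\eqref{EQ_main}. In the case of equality, $\delta=d(g)=0$. Then $\sigma=0$ by~\eqref{EQ_three}, so that $\Phi=K$ and $d=0$. By Lemma~\ref{LM_beta}, $\gamma=0$. Thus the normalized function $f$ coincides with~$T_*$.

\Step{6}{If $f$ is not direct, then \eqref{EQ_main} is strict.}
The function $f(q/z)=\sum_{m\in\Z}a_mz^m$ is direct. Normalize it as in Lemma~\ref{LM_fact}. By~\eqref{EQ_Tstar} and Lemma~\ref{LM_beta}, it equals $\Phi(z)+O(q^2)$ on the circle $|z|=1/2$. After a further rescaling we may therefore assume that $a_1=1$ and $|a_m|\lesssim2^m$ for $m\ge2$. For each $\varrho\in(q,1)$, the area enclosed by the image of the circle $|z|=\varrho$ is $\pi\sum_mm|a_m|^2\varrho^{2m}\ge0$. Letting $\varrho\to q$ we find that $|a_{-m}|\le2q^{m+1}$ for all $m\ge1$.

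Now $f^{[j]}(r)=\sum_ma_m(-m)^j(q/r)^m$ and $q/r\le\varepsilon r$. Using~\eqref{EQ_Theta}, for small $\varepsilon$ we obtain
\begin{align*}
\frac rq\,|f^{[n]}(r)|&\le1+C\varepsilon\Theta_n+2r^2+r^2\Theta_n\le1+\frac{\Theta_n}{20},\\
\frac rq\,|f^{[1]}(r)|&\ge1-C\varepsilon r-\frac{2r^2}{(1-r)^2}\ge1-0.26\,r .
\end{align*}
In view of~\eqref{EQ_tau}, it remains to check that
$$
\Big(1+\frac{\Theta_n}{20}\Big)(1+\Theta_1)<(1+\Theta_n)\Big(1-\frac r3\Big).
$$
By~\eqref{EQ_Theta}, the left-hand side is at most $1+0.6\,\Theta_n$, and the right-hand side is at least $1+0.9\,\Theta_n$. The proof is complete.
\end{proof}

\end{document}
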